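\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Lf}{\widetilde{L}}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}[1]{{#1}^{\mathrm{sym}}}

\begin{document}

\title[Volume Growth and Spectrum via the Triangle Inequality]{Volume Growth, Spectrum and Stochastic Completeness: a Proof via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Lenz and Wojciechowski showed that one summability condition forces a weakly spherically symmetric graph to be stochastically incomplete and to have discrete spectrum, and they transferred these conclusions to general graphs by curvature comparison. We give a short proof of these results at full strength. All spectral statements, including both directions of the comparison, come from the triangle inequality on the edges between two consecutive spheres. No positive solutions, ground state transform, heat kernels or couplings are needed for them.
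\end{abstract}

\maketitle

\section{Introduction}
This note gives a simpler proof of the main result of Keller, Lenz and Wojciechowski in \cite{KLW}. That result concerns the series whose terms are the volumes of balls divided by the weights of their boundaries. For a weakly spherically symmetric graph it says:
\begin{itemize}
\item If the series has a finite sum $a$, then the spectrum of the Laplacian is discrete and lies in $[1/a,\infty)$ (Theorem~\ref{t:spectrum} in Section~\ref{s:spectrum}).
\item The series converges exactly when the graph is stochastically incomplete (Theorem~\ref{t:stochastic} in Section~\ref{s:stochastic}).
\end{itemize}
It is accompanied by comparisons of general graphs with symmetric ones:
\begin{itemize}
\item for the spectrum (Theorem~\ref{t:spectral_comparison} in Section~\ref{s:spectrum}),
\item for stochastic completeness (Theorem~\ref{t:sc_comparison} in Section~\ref{s:stochastic}).
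\end{itemize}

Our contribution lies mainly in the spectral part. The earlier analytic proofs construct a special function on the symmetric graph, such as a positive solution or the heat kernel. They show that it is monotone, carry it to the other graph, and then invoke a theorem which turns a pointwise inequality into a spectral bound. We carry an arbitrary test function instead, from the graph of stronger curvature growth to the graph of weaker curvature growth. Its energy does not increase, by construction, and its norm does not decrease on any sphere, by the triangle inequality (Lemma~\ref{l:transplant}). This is already the comparison for the bottom of the spectrum. One application of the Cauchy--Schwarz inequality then gives both the bound $1/a$ and discreteness.

For the stochastic part we adapt a test function of Huang \cite{Hu}, which settles the characterization and the comparison together. The two heat kernel theorems of \cite{KLW} play no role in any of this. We include short proofs of them as well, so that all six theorems of \cite{KLW} are covered.

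Section~\ref{s:setup} fixes the notation. Sections~\ref{s:spectrum} and~\ref{s:stochastic} prove the main result, and Section~\ref{s:HK} treats heat kernels. Earlier work is discussed after the statements in each section. No result of \cite{KLW} is used.

\section{The set up and basic facts}\label{s:setup}
A \emph{graph} $G=(V,b,c,m)$ consists of a countably infinite set $V$, a symmetric edge weight $b:V\times V\to[0,\infty)$ vanishing on the diagonal, a potential $c:V\to[0,\infty)$ and a measure $m:V\to(0,\infty)$. Its edges are the pairs with $b(x,y)>0$. As in \cite{KLW}, graphs are always connected and locally finite. With $q=c/m$, we put
\[
\Delta f(x)=\frac1{m(x)}\sum_{y\in V}b(x,y)\big(f(x)-f(y)\big),\qquad \Lf f=\Delta f+qf
\]
for $f:V\to\R$. On the space $C_c(V)$ of finitely supported functions let
\[
Q(f)=\frac12\sum_{x,y\in V}b(x,y)\big(f(x)-f(y)\big)^2+\sum_{x\in V}c(x)f(x)^2 .
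\]
The \emph{Laplacian} $L$ is the selfadjoint operator on $\ell^2(V,m)$ associated with the closure of this form, again denoted by $Q$. It agrees with $\Lf$ on $C_c(V)\subseteq D(L)$. We write $\|\cdot\|$ for the norm of $\ell^2(V,m)$.

Every graph comes with a root $x_0$. Let $|x|$ be the combinatorial distance from $x$ to $x_0$, and let $S_r=\{|x|=r\}$ and $B_r=\{|x|\le r\}$. For $x\in S_r$, the \emph{outer} and \emph{inner curvatures} are
\[
\ka_\pm(x)=\frac1{m(x)}\sum_{y\in S_{r\pm1}}b(x,y).
\]
The \emph{weighted volume} of a ball is $V_f(r)=\sum_{x\in B_r}f(x)m(x)$, and the \emph{weight of its boundary} is
\begin{equation}\label{e:boundary}
\partial B(r)=\sum_{x\in S_r}\ka_+(x)m(x)=\sum_{y\in S_{r+1}}\ka_-(y)m(y)>0 .
\end{equation}
Both sums equal the total weight of the edges between $S_r$ and $S_{r+1}$.

We regard a function $\ph$ on $\N_0$ as the \emph{spherically symmetric} function $x\mapsto\ph(|x|)$ on whichever graph is under discussion. For $x\in S_r$,
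\begin{equation}\label{e:radial}
\Delta\ph(x)=\ka_+(x)\big(\ph(r)-\ph(r+1)\big)+\ka_-(x)\big(\ph(r)-\ph(r-1)\big),
\end{equation}
where the last term is absent for $r=0$. Objects belonging to a graph $G'$ or $\s G$ carry the same decoration as the graph.

\begin{definition}
A graph is \emph{weakly spherically symmetric} if $\ka_+$, $\ka_-$ and $q$ are spherically symmetric. For two graphs we write $G\succeq G'$ if
\[
\ka_+(x)\ge\ka'_+(x')\quad\text{and}\quad\ka_-(x)\le\ka'_-(x')
\qquad\text{for all } x\in V,\ x'\in V' \text{ with } |x|=|x'|.
\]
We then say that $G$ has \emph{stronger curvature growth} than $G'$, and that $G'$ has \emph{weaker curvature growth} than $G$.
\end{definition}

Every weakly spherically symmetric graph satisfies $\s G\succeq\s G$. In \cite{KLW}, one of the two graphs is required to be weakly spherically symmetric and the two roots to have equal measure. We need the latter condition only in Theorem~\ref{t:HK_comparison}.

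\section{Spectral estimates}\label{s:spectrum}

\subsection{Notations and definitions}
The \emph{bottom of the spectrum} is
\[
\lm_0(L)=\inf\sigma(L)=\inf_{0\ne f\in C_c(V)}\frac{Q(f)}{\|f\|^2}.
\]
The spectrum is \emph{discrete} if it consists of isolated eigenvalues of finite multiplicity.

\subsection{Theorems and remarks}

\begin{theorem}[Volume and spectrum, {\cite[Theorem 3]{KLW}}]\label{t:spectrum}
Let $G$ be weakly spherically symmetric with $c\equiv0$. If
\[
a=\sum_{r=0}^\infty\frac{V_1(r)}{\partial B(r)}<\infty,
\]
then $\lm_0(L)\ge1/a$ and the spectrum of $L$ is discrete.
\end{theorem}

\begin{theorem}[Spectral comparison]\label{t:spectral_comparison}
Let $G\succeq G'$ and $c'\equiv0$. Then
\[
\lm_0(L)\ge\lm_0(L').
\]
If, in addition, $a=\sum_{r=0}^\infty V_1'(r)/\partial B'(r)<\infty$, then $\lm_0(L)\ge1/a$ and the spectrum of $L$ is discrete.
\end{theorem}

Theorem~\ref{t:spectrum} is the case $G=G'$ of Theorem~\ref{t:spectral_comparison}. The cases $G\succeq\s G$ and $\s G\succeq G$ together give all of \cite[Theorem 4]{KLW}.

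\begin{remarks}
(a) In \cite{KLW}, Theorem~\ref{t:spectrum} rests on a recursion for solutions, an induction which keeps them positive on the graph and outside of each ball, the Allegretto--Piepenbrink theorem and Persson's formula for the bottom of the essential spectrum. The comparison needs, in addition, the symmetry, monotonicity and comparison of heat kernels, and an analogue of a theorem of Li on their long time behavior. See \cite[Chapter 9]{book} for a textbook account and \cite[Section 5]{SW} for a recent refinement of the recursion method.

(b) Bonnefont and Gol\'enia \cite{BG} prove spectral comparisons by coupling Markov chains and representing superharmonic functions probabilistically. They also weaken the curvature hypothesis and compare essential spectra. We do not pursue these extensions.

(c) A shorter route to Theorem~\ref{t:spectrum} than the one in (a) can be assembled from the literature. One inserts a supersolution built from Huang's function (see Section~\ref{s:stochastic}) into the Hardy inequality given by the ground state transform \cite[Section 3]{BG}; compare \cite{BPS} for manifolds. This does not yield $\lm_0(L)\ge\lm_0(L')$, for which a second argument is required. Lemma~\ref{l:transplant} replaces both arguments.

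(d) Lemma~\ref{l:transplant} is modeled on the classical fact that quadratic means over spheres in $\R^d$ do not increase the Dirichlet integral, compare \cite[Theorem 7.8]{LL}. Our observation is that the two curvature inequalities are just what is needed for this to work between two different graphs. We have not seen it elsewhere. The Cauchy--Schwarz step which follows it is the standard resistance estimate on a weighted half-line. Only the spherical averages of $\ka'_\pm$ enter the proof; such averages were used for volume comparison in \cite{AS}.
\end{remarks}

\subsection{Proofs of Theorems \ref{t:spectrum} and \ref{t:spectral_comparison}}

\begin{lemma}[Transplantation]\label{l:transplant}
Let $G\succeq G'$ and $c'\equiv0$. For $f\in C_c(V)$ put
\[
E_r=\sum_{x\in S_r,\;y\in S_{r+1}}b(x,y)\big(f(x)-f(y)\big)^2,
\qquad
f^*(r)=\sum_{j\ge r}\sqrt{\frac{E_j}{\partial B'(j)}} .
\]
Then $f^*$, as a function on $V'$, is finitely supported and satisfies
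\[
Q'(f^*)=\sum_{j\ge0}E_j\le Q(f)
\qquad\text{and}\qquad
\|f1_{S_r}\|^2\le m'(S'_r)f^*(r)^2\quad\text{for all } r\in\N_0 .
\]
\end{lemma}

\begin{proof}
Only finitely many $E_j$ are non-zero, and
\[
Q'(f^*)=\sum_{j\ge0}\partial B'(j)\big(f^*(j)-f^*(j+1)\big)^2=\sum_{j\ge0}E_j\le Q(f).
\]
Averaging the curvature inequalities over the spheres of $G'$ gives, by \eqref{e:boundary},
\[
\ka_+\ge\frac{\partial B'(r)}{m'(S'_r)}\ \text{ on } S_r,
\qquad
\ka_-\le\frac{\partial B'(r)}{m'(S'_{r+1})}\ \text{ on } S_{r+1}.
\]
Let $F(r)=\|f1_{S_r}\|/\sqrt{m'(S'_r)}$. With $x$ running over $S_r$ and $y$ over $S_{r+1}$, we obtain
\begin{align*}
\sum_{x,y}b(x,y)f(x)^2&=\sum_x\ka_+(x)f(x)^2m(x)\ge\partial B'(r)F(r)^2,\\
\sum_{x,y}b(x,y)f(y)^2&=\sum_y\ka_-(y)f(y)^2m(y)\le\partial B'(r)F(r+1)^2.
\end{align*}
The triangle inequality in $\ell^2(S_r\times S_{r+1},b)$ therefore yields
\[
\sqrt{\partial B'(r)}\,\big(F(r)-F(r+1)\big)\le\sqrt{E_r}.
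\]
Since $F$ vanishes eventually, telescoping gives $F(r)\le f^*(r)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:spectrum} and \ref{t:spectral_comparison}]
It suffices to prove Theorem~\ref{t:spectral_comparison}. For $f\in C_c(V)$, the lemma gives
\[
\lm_0(L')\|f\|^2\le\lm_0(L')\|f^*\|_{\ell^2(V',m')}^2\le Q'(f^*)\le Q(f).
\]
Hence $\lm_0(L)\ge\lm_0(L')$.

Now let $a<\infty$ and put $a_n=\sum_{j\ge n}V'_1(j)/\partial B'(j)$. By the Cauchy--Schwarz inequality, $f^*(r)^2\le Q(f)\sum_{j\ge r}1/\partial B'(j)$. Using the lemma and exchanging the order of summation, we find
\[
\|f1_{\{|x|\ge n\}}\|^2\le Q(f)\sum_{r\ge n}\sum_{j\ge r}\frac{m'(S'_r)}{\partial B'(j)}\le a_nQ(f).
\]
This extends to all $f\in D(Q)$ by closure. The case $n=0$ says that $\lm_0(L)\ge1/a$. Taking $f=L^{-1/2}u$ with $u\in\ell^2(V,m)$, so that $Q(f)=\|u\|^2$, we see that $L^{-1/2}$ differs from the finite rank operator $1_{\{|x|<n\}}L^{-1/2}$ by at most $\sqrt{a_n}$ in norm. As $a_n\to0$, the operator $L^{-1/2}$ is compact, and so the spectrum of $L$ is discrete.
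\end{proof}

\section{Stochastic completeness}\label{s:stochastic}

\subsection{Notations and definitions}
A graph is \emph{stochastically incomplete at infinity} if there is a bounded function $v\ge0$, not identically zero, with
\[
(\Lf+1)v\le0.
\]
Otherwise it is \emph{stochastically complete at infinity}. This is one of the equivalent conditions of \cite[Theorem 1]{KL} by which \cite{KLW} defines the notion. In terms of the semigroup, completeness means that $e^{-tL}1+\int_0^te^{-sL}q\,ds=1$ for all $t>0$.

We say that $G$ has \emph{stronger} (respectively, \emph{weaker}) \emph{potential} than a weakly spherically symmetric graph $\s G$ if $q(x)\ge\s q(|x|)$ (respectively, $q(x)\le\s q(|x|)$) for all $x\in V$. To such a graph $\s G$ we attach the numbers
\[
w(r)=\frac{V_{q+1}(r)}{\partial B(r)},\qquad W=\sum_{r=0}^\infty w(r)\in(0,\infty],
\]
where potential, volume and boundary are all those of $\s G$.

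\subsection{Theorems and remarks}

\begin{theorem}[Characterization, {\cite[Theorem 5]{KLW}}]\label{t:stochastic}
For a weakly spherically symmetric graph $\s G$, stochastic completeness at infinity is equivalent to $W=\infty$.
\end{theorem}

\begin{corollary}\label{c:main}
If $\s G$ is weakly spherically symmetric and stochastically incomplete at infinity, then $\lm_0(\s L)>0$ and the spectrum of $\s L$ is discrete.
\end{corollary}

\begin{theorem}[Stochastic comparison, {\cite[Theorem 6]{KLW}}]\label{t:sc_comparison}
Let $\s G$ be weakly spherically symmetric. Stochastic incompleteness at infinity passes from $\s G$ to every graph with stronger curvature growth and weaker potential. Stochastic completeness at infinity passes from $\s G$ to every graph with weaker curvature growth and stronger potential.
\end{theorem}

\begin{remarks}
(a) For $b\in\{0,1\}$, $m\equiv1$ and $c\equiv0$, Theorem~\ref{t:stochastic} is due to Wojciechowski \cite{Woj}. The proof of the general case in \cite{KLW} bounds a recursively defined solution between a series and an infinite product. Probabilistic arguments are given in \cite[Section 11]{BG}.

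(b) The ideas in the proof below are known. In the setting of \cite{Woj}, the function $g$ is the one used by Huang \cite[Theorem 5.11]{Hu} together with the weak Omori--Yau principle. The truncation in part (a) of the lemma occurs in his proof of that principle, and the perturbation in part (b) is the usual argument for Khas'minskii's criterion. We only observe that, applied directly, they handle weights, potentials and both comparisons at once.
\end{remarks}

\subsection{Proofs of Theorems \ref{t:stochastic} and \ref{t:sc_comparison}}

\begin{lemma}\label{l:stochastic}
Let $\s G$ be weakly spherically symmetric.
\begin{itemize}
\item[(a)] If $W<\infty$ and $G$ has stronger curvature growth and weaker potential than $\s G$, then $G$ is stochastically incomplete at infinity.
\item[(b)] If $W=\infty$ and $G$ has weaker curvature growth and stronger potential than $\s G$, then $G$ is stochastically complete at infinity.
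\end{itemize}
\end{lemma}

\begin{proof}
Let $g(r)=\sum_{j=0}^{r-1}w(j)$ and $w(-1)=0$. On any graph, \eqref{e:radial} gives
\[
-\Delta g(x)=\ka_+(x)w(r)-\ka_-(x)w(r-1)\qquad\text{for } x\in S_r .
\]
On $\s G$, by \eqref{e:boundary}, the right hand side equals
\[
\frac{V_{q+1}(r)-V_{q+1}(r-1)}{\s m(\s S_r)}=\s q(r)+1 .
\]
Since $w\ge0$, it follows that on $G$ we have $-\Delta g\ge q+1$ in case (a), and $-\Delta g\le q+1$ in case (b).

(a) The function $u=g+1-W$ is at most $1$ and tends to $1$ at infinity. Thus $(\Lf+1)u\le(q+1)(u-1)\le0$, and $v=\max\{u,0\}$ is bounded and non-zero. Where $v(x)=u(x)$, the inequality $v\ge u$ gives $(\Lf+1)v(x)\le(\Lf+1)u(x)\le0$. Where $v(x)=0$, the inequality $v\ge0$ gives $(\Lf+1)v(x)\le0$.

(b) Let $v\ge0$ be bounded with $(\Lf+1)v\le0$, and let $\eps>0$. As $g\to\infty$ and balls are finite, $v-\eps g$ attains its maximum at some vertex $z$. There,
\[
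0\le\Delta(v-\eps g)(z)\le\big(q(z)+1\big)\big(\eps-v(z)\big).
\]
Hence $v-\eps g\le v(z)\le\eps$ on $V$. Letting $\eps\to0$ gives $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:stochastic} and \ref{t:sc_comparison}]
The lemma with $G=\s G$ is Theorem~\ref{t:stochastic}. In view of this, the lemma for general $G$ is Theorem~\ref{t:sc_comparison}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Apply Theorem~\ref{t:spectral_comparison} with $G=\s G$ and with $G'$ the same graph without its potential. Here $a\le W<\infty$ by Theorem~\ref{t:stochastic}.
\end{proof}

\section{Heat kernel comparisons}\label{s:HK}
The proof of the main result is complete. This section treats the two remaining theorems of \cite{KLW}.

\subsection{Notations and definitions}
The \emph{heat kernel} is $p_t(x,y)=e^{-tL}1_x(y)/m(x)$. Let $A$ be the orthogonal projection of $\ell^2(V,m)$ onto the spherically symmetric functions; it averages over each sphere with respect to $m$. On the finite dimensional space of functions supported in $B_n$, let $L_nf=1_{B_n}\Lf f$. This is a symmetric operator. We use the standard exhaustion property \cite[Section 2]{KL}, valid on every graph: for $f\in C_c(V)$ and $t\ge0$,
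\begin{equation}\label{e:exhaustion}
e^{-tL_n}f\to e^{-tL}f\quad\text{pointwise as } n\to\infty .
\end{equation}

\subsection{Theorems and remarks}

\begin{theorem}[Symmetry of heat kernels, {\cite[Theorem 1]{KLW}}]\label{t:HK_sym}
The projection $A$ commutes with $e^{-tL}$ for all $t\ge0$ if and only if $G$ is weakly spherically symmetric.
\end{theorem}

In this case $p_t(x_0,\cdot)$ is spherically symmetric, and we write $p_t(r)$ for its value on $S_r$.

\begin{theorem}[Heat kernel comparison, {\cite[Theorem 2]{KLW}}]\label{t:HK_comparison}
Let $G$ and $\s G$ have no potential, let $\s G$ be weakly spherically symmetric with root $o$, and let $m(x_0)=\s m(o)$. If $G\succeq\s G$, then
\[
p_t(x_0,x)\le\s p_t(|x|)\qquad\text{for all } x\in V,\ t\ge0 .
\]
If $\s G\succeq G$, then the reverse inequality holds.
\end{theorem}

\begin{remark}
A remark in \cite[Section 3]{KLW} already points out that exhaustion can replace the operator theory in the appendix of that paper, and we follow it for Theorem~\ref{t:HK_sym}. For Theorem~\ref{t:HK_comparison} we discretize time, a familiar device for monotone Markov chains \cite{KK}. This replaces the parabolic minimum principle and also proves the radial monotonicity which \cite{KLW} takes from earlier work.
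\end{remark}

\subsection{Proofs of Theorems \ref{t:HK_sym} and \ref{t:HK_comparison}}

\begin{proof}[Proof of Theorem \ref{t:HK_sym}]
Let $G$ be weakly spherically symmetric. By \eqref{e:radial}, the symmetric operator $L_n$ preserves spherical symmetry. Hence it commutes with $A$, and so does $e^{-tL_n}$. By \eqref{e:exhaustion} and the finiteness of spheres, $Ae^{-tL}=e^{-tL}A$ on the dense subspace $C_c(V)$, and thus everywhere.

Conversely, suppose that $A$ commutes with the semigroup. Then $e^{-tL}1_{B_r}$ is spherically symmetric, and so is $\Lf1_{B_r}$, by differentiation at $t=0$. This function equals $q$ on $B_{r-1}$, $q+\ka_+$ on $S_r$ and $-\ka_-$ on $S_{r+1}$. As $r$ is arbitrary, $q$ and $\ka_\pm$ are spherically symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:HK_comparison}]
Fix $n$. Let $\tau\ge0$ be so small that $P=I-\tau L_n$ has non-negative entries and $\tau\s\ka_\pm(r)\le1/2$ for $r\le n$. The functions $\ph_k=(I-\tau\s L_n)^k1_o$ are spherically symmetric and vanish for $r>n$. For $r\le n$, by \eqref{e:radial},
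\begin{equation}\label{e:step}
\begin{split}
\ph_{k+1}(r)=\ph_k(r)&-\tau\s\ka_+(r)\big(\ph_k(r)-\ph_k(r+1)\big)\\
&+\tau\s\ka_-(r)\big(\ph_k(r-1)-\ph_k(r)\big).
\end{split}
\end{equation}
If $\ph_k$ is non-increasing on $\N_0$, and hence non-negative, this gives
\[
\ph_{k+1}(r)\ge\tfrac12\big(\ph_k(r)+\ph_k(r+1)\big)\ge\ph_{k+1}(r+1)\qquad\text{for } r\le n,
\]
where the last term is zero for $r=n$. By induction, every $\ph_k$ is non-increasing.

Let $G\succeq\s G$ and regard $\ph_k$ as a function on $V$. For $x\in S_r$ with $r\le n$, the value $P\ph_k(x)$ is the right hand side of \eqref{e:step} with $\ka_\pm(x)$ in place of $\s\ka_\pm(r)$. Therefore $P\ph_k\le\ph_{k+1}$. Since $P$ preserves order and $\ph_0=1_{x_0}$ on $V$, we get $P^k1_{x_0}\le\ph_k$ for all $k$. Taking $\tau=t/k$ and letting $k\to\infty$ yields
\[
e^{-tL_n}1_{x_0}(x)\le e^{-t\s L_n}1_o(|x|).
\]
Now let $n\to\infty$ and divide by $m(x_0)=\s m(o)$. If $\s G\succeq G$, then $P\ph_k\ge\ph_{k+1}$, and the same argument gives the reverse inequality.
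\end{proof}

\end{document}
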